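\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Examples}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Pasynkov's problem for asymptotic dimension and coarsely light maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the large scale form of Pasynkov's problem: can a map whose coarse fibers have asymptotic dimension at most $k$ be made coarsely light by adding $k$ real coordinates? The answer is positive whenever the base is large scale finitistic, and in particular over every space of bounded geometry. This extends a theorem of Hume and Patil from spaces to maps.

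Over a general base the answer is negative and, in contrast with Levin's theorem for compacta, there is no bound at all on the number of coordinates. For all $1\leq k\leq m\leq\infty$ with $k$ finite, we construct a map of proper metric spaces which has dimension $k$ and needs exactly $m$ coordinates. As an application, we determine the Banach spaces and the CAT(0) cube complexes over which the answer is positive.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $f:X\to Y$ be a continuous map of compact metric spaces whose fibers have dimension at most $k$. Pasynkov's theorem \cite{Pas75} states that, if $Y$ is finite-dimensional, then there is a continuous map $g:X\to[0,1]^k$ such that
$$
(f,g):X\to Y\times[0,1]^k
$$
is light, that is, has zero-dimensional fibers. Thus every $k$-dimensional map over $Y$ is a light map followed by a projection. Pasynkov's problem asks whether the hypothesis on $Y$ is needed. M.~Tuncali and V.~Valov \cite{TV02} weakened it to property C. Improving a result of Y.~Sternfeld \cite{Ste95}, M.~Levin \cite{Lev96} showed that $k+1$ coordinates suffice over every compactum.

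Both notions in this statement have counterparts in coarse geometry. The asymptotic dimension $\asdim f$ of a map is the quantity in the Hurewicz inequality $\asdim X\leq\asdim Y+\asdim f$ of G.~Bell and A.~Dranishnikov \cite{BD06} and of N.~Brodskiy, J.~Dydak, M.~Levin and A.~Mitra \cite{BDLM08}. Maps with $\asdim f=0$ are the coarsely light maps of J.~Dydak and T.~Weighill \cite{DW18}. Recently, D.~Hume and H.~Patil \cite{HP26} proved that a proper metric space has asymptotic dimension at most $k$ if and only if it admits a coarsely light map to $\R^k$. This is the large scale Pasynkov theorem over a point.

For a bornologous map $f:X\to Y$, let $P(f)$ be the least $m$ for which there is a bornologous map $g:X\to\R^m$ with $(f,g):X\to Y\times\R^m$ coarsely light, and let $P(f)=\infty$ if there is no such $m$. One always has $P(f)\geq\asdim f$. Pasynkov's problem and Levin's theorem translate into the following.

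\begin{question}\label{question}
Is $P(f)=\asdim f$? If not, is $P(f)$ at least bounded in terms of $\asdim f$?
\end{question}

We have not seen this translation stated in print, and we know of no published result on it beyond the case of a point. Our first theorem gives a positive answer for a large class of bases. A metric space is \emph{finitistic} if it has finite dimension at each scale, where the bound may depend on the scale (Definition~\ref{finitistic}).

\begin{theorem}\label{main positive}
Let $f:X\to Y$ be a bornologous map of metric spaces. If $Y$ is finitistic, then $P(f)=\asdim f$.
\end{theorem}

Spaces with finite asymptotic dimension, asymptotic property C or finite decomposition complexity are finitistic. So is every space of bounded geometry, including expanders. No assumption is made on $X$.

Without the hypothesis on $Y$, both parts of Question~\ref{question} have a negative answer. In fact, the inequality $P(f)\geq\asdim f$ is the only restriction on maps that are not coarsely light.

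\begin{theorem}\label{main negative}
Let $1\leq k\leq m\leq\infty$ with $k$ finite. There is a bornologous map $f:X\to Y$ of proper metric spaces with
$$\asdim f=k,\qquad P(f)=m.$$
\end{theorem}

The bases in Theorem~\ref{main negative} are built from hypergraphs of large girth. The failure also occurs over familiar spaces, such as Hilbert space. Let $Q_N$ be the set of subsets of $\{1,\dots,N\}$ with the Hamming metric $d_H(A,A')=|A\triangle A'|$. We say that $Y$ \emph{coarsely contains the Hamming cubes} if there are maps $\iota_N:Q_N\to Y$ and nondecreasing functions $\rho_\pm:[0,\infty)\to[0,\infty)$, independent of $N$, with $\rho_-(t)\to\infty$ and
$$
\rho_-(d_H(A,A'))\leq d(\iota_N(A),\iota_N(A'))\leq\rho_+(d_H(A,A')).
$$

\begin{theorem}\label{main cubes}
Suppose that $Y$ coarsely contains the Hamming cubes. Then there are a proper metric space $X$ and a bornologous map $f:X\to Y$ with $\asdim f=1$ such that $(f,g)$ is not coarsely light for any bornologous map $g$ from $X$ to a finitistic space. In particular, $P(f)=\infty$.
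\end{theorem}

Theorems~\ref{main positive} and~\ref{main cubes} together identify the good bases in two standard classes.

\begin{corollary}\label{banach}
Let $Y$ be a Banach space, or the vertex set of a CAT(0) cube complex with the edge-path metric. Then $P(f)=\asdim f$ for every bornologous map $f$ into $Y$ if and only if the Banach space, respectively the complex, is finite-dimensional.
\end{corollary}

We do not know whether \emph{every} space that is not finitistic is the base of a map with $P(f)>\asdim f$. For groups with proper left-invariant metrics, Theorem~\ref{main positive} has the following consequences.

\begin{corollary}\label{groups}
\begin{enumerate}[(1)]
\item Let $N$ be a normal subgroup of a countable group $G$ with $\asdim N\leq k$. Then the quotient map lifts to a coarsely light map $G\to(G/N)\times\R^k$.
\item Let $G$ be a finitely generated group, hyperbolic relative to subgroups $H_1,\dots,H_n$ of asymptotic dimension at most $k$, and let $\widehat G$ be the relative Cayley graph. Then the natural map $G\to\widehat G$ lifts to a coarsely light map $G\to\widehat G\times\R^k$.
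\end{enumerate}
\end{corollary}

In (1) the quotient is arbitrary; it need not have finite asymptotic dimension or Property~A.

Several ideas in the proofs have earlier sources. Treating finitely many sets at widely separated scales goes back to the finite union theorem of Bell and Dranishnikov \cite{BD01}. Sums of bump functions over many scales were used by G.~C.~David \cite{Dav23} to produce Lipschitz light maps. Inserting a fixed configuration into each edge of a sparse hypergraph is a method of J.~Ne\v set\v ril and V.~R\"odl \cite{NR78}. Our use of Ramsey's theorem is in the spirit of N.~Kalton \cite{Kal07}.

Section~2 contains the definitions and two elementary lemmas on maps. Section~3 collects the coloring theorems that we need. Section~4 reduces all the results above to three lemmas, which are proved in Section~5.

\section{The asymptotic dimension of maps}

This section fixes terminology. It is convenient to express all dimension conditions through chains. Products of metric spaces, including $\R^m$, carry the maximum metric.

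\subsection{Finitistic spaces}

Let $X$ be a metric space and $r>0$. An \emph{$r$-chain} is a finite sequence $C=(x_0,\dots,x_n)$ in $X$ with $d(x_i,x_{i+1})\leq r$ for all $i$. Its diameter is that of the set of its terms, and a \emph{subchain} is a block of consecutive terms. The \emph{$r$-components} of a subset $A\subset X$ are the classes of points joined by $r$-chains in $A$. We call $A$ \emph{$(r,D)$-small} if every $r$-chain in $A$ has diameter at most $D$.

\begin{lemma}\label{subchain}
Let $C$ be an $r$-chain with $\diam C>\ell\geq0$, and let $z$ be a term of $C$. Then $C$ has a subchain $C'$ containing $z$ with $\ell<\diam C'\leq\ell+r$.
\end{lemma}

\begin{proof}
Start from $z$ and add neighboring terms one at a time. Each step raises the diameter by at most $r$. Stop when it first exceeds $\ell$.
\end{proof}

\begin{definition}\label{finitistic}
Let $X$ be a metric space.
\begin{enumerate}[(1)]
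\item We write $\asdim X\leq k$ if for every $r>0$ there is $D$ such that $X$ is a union of $k+1$ sets which are $(r,D)$-small.
\item The space $X$ is \emph{(large scale) finitistic} if for every $r>0$ there is $D$ such that $X$ is a union of finitely many $(r,D)$-small sets.
\end{enumerate}
\end{definition}

The name in (2) follows \cite{CDV14}; in \cite{Dyd16} such a space is said to have finite scale-$r$-dimension for every $r$. Both properties are invariant under coarse equivalence.

\begin{example}\label{examples}
The following spaces are finitistic.
\begin{enumerate}[(1)]
\item Spaces with finite asymptotic dimension or asymptotic property C \cite{Dra00}, directly from the definitions.
\item Spaces with finite decomposition complexity \cite{GTY12}. Decomposing repeatedly at the same scale $r$ yields, after some number $n$ of steps, a cover by $2^n$ uniformly bounded $r$-disjoint families.
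\item Spaces of bounded geometry. Up to coarse equivalence, we may assume that closed $r$-balls have at most $K(r)$ points. A greedy coloring then splits the space into $K(r)$ sets which are $(r,0)$-small.
\end{enumerate}
\end{example}

\subsection{Coarsely light maps}

A map $f:X\to Y$ is \emph{bornologous} if for every $r$ there is $s$ such that $d(x,x')\leq r$ implies $d(f(x),f(x'))\leq s$.

\begin{definition}\label{dimension of maps}
Let $f:X\to Y$ be bornologous. We write $\asdim f\leq k$ if for all $r,R>0$ there is $D$ such that, for every $B\subset Y$ with $\diam B\leq R$, the set $f^{-1}(B)$ is a union of $k+1$ sets which are $(r,D)$-small. The map $f$ is \emph{coarsely light} if $\asdim f\leq0$.
\end{definition}

Thus $f$ is coarsely light if, for all $r$ and $R$, the $r$-chains $C$ with $\diam f(C)\leq R$ have uniformly bounded diameter. It suffices to check these conditions for integers $r$ and $R$. All our lower bounds for $P(f)$ come from the next lemma.

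\begin{lemma}\label{cover from light}
Let $f:X\to Y$ and $g:X\to Z$ be bornologous maps such that $(f,g)$ is coarsely light and $Z$ is finitistic. For all $r,R>0$ there are $D$ and a finite cover $X=V_1\cup\dots\cup V_p$ such that every $r$-chain $C$ which lies in one $V_i$ and satisfies $\diam f(C)\leq R$ has diameter at most $D$.

If $\asdim Z\leq m$, one can take $p=m+1$. Consequently, $\asdim f\leq P(f)$.
\end{lemma}

\begin{proof}
Choose $s$ so that $g$ sends $r$-chains to $s$-chains. Cover $Z$ by $(s,E)$-small sets $Z_1,\dots,Z_p$, and put $V_i=g^{-1}(Z_i)$. The image under $(f,g)$ of a chain as in the statement has diameter at most $\max(R,E)$, so lightness gives $D$. For the last assertion, take $Z=\R^m$ and intersect the $V_i$ with $f^{-1}(B)$.
\end{proof}

\subsection{Families of finite spaces}

Our counterexamples are assembled from finite pieces in the usual way.

\begin{lemma}\label{assemble}
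Let $X_1,X_2,\dots$ be nonempty finite metric spaces. Let $F_n:X_n\to T$ be maps to a metric space $T$ with $d(F_n(x),F_n(x'))\leq\rho(d(x,x'))$, for a nondecreasing function $\rho$ independent of $n$. Then $X=\bigsqcup_nX_n$ has a proper metric extending the given ones, with the following properties.
\begin{enumerate}[(1)]
\item The map $F=\bigsqcup_nF_n:X\to T$ is bornologous.
\item Let $f:X\to Y$ be bornologous. Suppose that for all $r,R$ there is $D$ such that, for all but finitely many $n$ and all $B\subset Y$ with $\diam B\leq R$, the set $f^{-1}(B)\cap X_n$ is a union of $k+1$ sets which are $(r,D)$-small. Then $\asdim f\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t_0\in T$ and put $\lambda_n=n+\diam X_n+\max_x d(F_n(x),t_0)$. For $x\in X_n$ and $x'\in X_{n'}$ with $n\neq n'$, set $d(x,x')=\lambda_n+\lambda_{n'}$. This is a metric with finite balls, and $F$ does not increase distances between different pieces. This proves (1).

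For (2), choose $n_0\geq r$ beyond all the exceptional $n$. An $r$-chain lies either in the finite set $X_1\cup\dots\cup X_{n_0}$ or in a single $X_n$ with $n>n_0$. Combine the given covers for $n>n_0$, and add the remaining points of $f^{-1}(B)$ to the first set.
\end{proof}

\section{Colorings of hypergraphs, grids and forests}

We now list the combinatorial tools. An $L$-uniform hypergraph consists of a set $V$ of vertices and a family $\mathcal E$ of $L$-element subsets of $V$, called hyperedges. Its \emph{incidence graph} is the bipartite graph on $V\sqcup\mathcal E$ which joins $v$ to $e$ when $v\in e$.

\begin{theorem}[Erd\H os--Hajnal \cite{EH66}]\label{erdos hajnal}
For all integers $L\geq2$ and $p,\gamma\geq1$, there is a finite $L$-uniform hypergraph whose incidence graph has no cycle of length at most $\gamma$, and such that every coloring of the vertices with $p$ colors has a monochromatic hyperedge.
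\end{theorem}

Passing to a component, we may assume that the incidence graph is connected.

We view $\{0,\dots,n\}^m$ as a graph in which two points are adjacent when their distance in the maximum metric is $1$.

\begin{theorem}[Hex theorem, Gale \cite{Gal79}]\label{hex}
Every coloring of $\{0,\dots,n\}^m$ with $m$ colors has a monochromatic path joining two opposite faces.
\end{theorem}

\begin{theorem}[Ramsey \cite{Ram30}]\label{ramsey}
For all positive integers $a\leq b$ and $p$ there is $N$ such that, for every coloring of the $a$-element subsets of $\{1,\dots,N\}$ with $p$ colors, some $b$-element set has all its $a$-element subsets of the same color.
\end{theorem}

We also record the standard fact that forests have asymptotic dimension at most one, with an explicit constant.

\begin{lemma}\label{forest}
Give the vertex set of a forest the path metric, with distance $\infty$ between components. For every integer $r\geq1$, it is a union of two $(r,4r)$-small sets.
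\end{lemma}

\begin{proof}
Choose a root in each component, and color a vertex of depth $t$ by the parity of $\lfloor t/r\rfloor$. The depths along a monochromatic $r$-chain stay in one interval $[ar,(a+1)r)$. Consecutive terms have the same ancestor at depth $\max(0,(a-1)r)$, and therefore all terms do. Each term is within $2r$ of this ancestor.
\end{proof}

\section{Three lemmas and the strategy of the proof}

In this section we isolate the three statements on which the theorems rest, and we derive the theorems from them. The first is a version of Theorem~\ref{main positive} at a single scale.

\begin{lemma}\label{one scale}
Let $f:X\to Y$ be bornologous with $\asdim f\leq k$, where $1\leq k<\infty$, and let $Y$ be finitistic. For all $r,R>0$ and $0<\varepsilon\leq1$, there are $D>0$ and a map $u:X\to[0,1]^k$ such that:
\begin{enumerate}[(1)]
\item if $d(x,x')\leq r$, then $\|u(x)-u(x')\|\leq\varepsilon$;
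\item if $C$ is an $r$-chain with $\diam f(C)\leq R$ and $\diam C>D$, then $\diam u(C)\geq1/2$.
\end{enumerate}
\end{lemma}

The other two lemmas provide finite pieces for the counterexamples. In each case, two colors suffice over a bounded part of the base, but the local colorings cannot be combined.

\begin{lemma}\label{girth pieces}
For all integers $m,n\geq1$, there are finite metric spaces $X_{m,n}$ and $Y_{m,n}$, and $1$-Lipschitz maps
$$f:X_{m,n}\to Y_{m,n},\qquad w:X_{m,n}\to\R^m,$$
with the following properties. In (1) and (2), $r$ and $R$ are positive integers with $R+2r\leq n$.
\begin{enumerate}[(1)]
\item If $\diam B\leq R$, then $f^{-1}(B)$ is a union of two $(r,4r)$-small sets.
\item Every $r$-chain $C$ with $\diam f(C)\leq R$ and $\diam w(C)\leq R$ has diameter at most $(R+2r+1)^{m+1}$.
\item If $X_{m,n}$ is covered by $m$ sets, then one of them contains a $1$-chain $C$ with $\diam f(C)\leq1$ and $\diam C\geq n$.
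\end{enumerate}
\end{lemma}

\begin{lemma}\label{cube pieces}
There are metrics $d_N\geq d_H$ on the sets $Q_N$ with the following properties, where chains and smallness refer to $d_N$.
\begin{enumerate}[(1)]
\item For positive integers $r$ and $R$, every subset of $Q_N$ of $d_H$-diameter at most $R$ is a union of two $(r,(r+2R)^2+2R)$-small sets.
\item For all positive integers $p$ and $L$ there is $N$ such that, if $Q_N$ is covered by $p$ sets, then one of them contains a $3$-chain of $d_H$-diameter at most $2$ and $d_N$-diameter at least $\sqrt L-2$.
\end{enumerate}
\end{lemma}

Lemmas~\ref{one scale}, \ref{girth pieces} and~\ref{cube pieces} are proved in Sections~5.1, 5.2 and~5.3, respectively.

\begin{proof}[Proof of Theorem~\ref{main positive}]
By Lemma~\ref{cover from light}, it suffices to show that $P(f)\leq k$ when $k=\asdim f$ is finite. The case $k=0$ is trivial, so assume $k\geq1$.

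Put $r_1=1$. Given $r_n$, apply Lemma~\ref{one scale} with $r=r_n$, $R=n$ and $\varepsilon=8^{-n}$ to obtain $D_n$ and $u^{(n)}$, and put $r_{n+1}=r_n+D_n+1$. Then $r_n\geq n$. Fix $x_0\in X$ and define
$$
g(x)=\sum_{n=1}^\infty4^n\left(u^{(n)}(x)-u^{(n)}(x_0)\right)\in\R^k.
$$
The $i$-th summand varies by at most $4^i$ on $X$, and by at most $2^{-i}$ between points at distance at most $r_i$. Hence the series converges at every point, and
$$
d(x,x')\leq r_n\quad\Longrightarrow\quad\|g(x)-g(x')\|\leq\sum_{i<n}4^i+1.
$$
So $g$ is bornologous.

Given $r,R>0$, choose $n\geq\max(r,R)$ with $4^n/6-1>R$. Let $C$ be an $r$-chain with $\diam f(C)\leq R$ and $\diam C>D_n$. By Lemma~\ref{subchain}, it has a subchain $C'$ with
$$D_n<\diam C'\leq D_n+r\leq r_{n+1}.$$
By Lemma~\ref{one scale}(2), the $n$-th summand varies by at least $4^n/2$ on $C'$. The earlier summands together vary by at most $4^n/3$, and the later ones by at most $1$. Therefore $\diam g(C)\geq4^n/6-1>R$. Thus every $r$-chain whose image under $(f,g)$ has diameter at most $R$ has diameter at most $D_n$, and $(f,g)$ is coarsely light.
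\end{proof}

\begin{proof}[Proof of Theorem~\ref{main negative}]
We use two kinds of pieces, one of each kind for every $n\geq1$.
\begin{itemize}
\item The map $X_{m,n}\to Y_{m,n}$ of Lemma~\ref{girth pieces} if $m$ is finite, and the map $X_{n,n}\to Y_{n,n}$ if $m=\infty$.
\item The constant map from the grid $\{0,\dots,n\}^k$ to a point. If $m$ is finite, let $w$ be the inclusion of this grid into $\R^k\subset\R^m$.
\end{itemize}
Apply Lemma~\ref{assemble}, with $T$ a point, to assemble the targets into a proper space $Y$. Apply it again to assemble the domains into a proper space $X$, using $T=Y\times\R^m$ and the maps $(f,w)$ if $m$ is finite, and $T=Y$ and the maps $f$ otherwise. We obtain a bornologous map $f:X\to Y$ and, for finite $m$, a bornologous map $w:X\to\R^m$.

Lemma~\ref{girth pieces}(1), the inequality $\asdim\Z^k\leq k$ and Lemma~\ref{assemble}(2) give $\asdim f\leq k$. Applying Theorem~\ref{hex} to the grids gives $\asdim f\geq k$.

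Suppose that $m$ is finite. The map $w$ is isometric on each grid. So Lemma~\ref{girth pieces}(2) and Lemma~\ref{assemble}(2) show that $(f,w)$ is coarsely light, and $P(f)\leq m$.

Finally, suppose that $P(f)=j<m$, with $m$ finite or infinite. Lemma~\ref{cover from light} gives a number $D$ and a cover of $X$ by $j+1$ sets, in each of which every $1$-chain $C$ with $\diam f(C)\leq1$ has diameter at most $D$. Restrict this cover to a piece of the first kind with $n>\max(D,j)$. Adding empty sets if necessary, we contradict Lemma~\ref{girth pieces}(3). Hence $P(f)=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main cubes}]
Apply Lemma~\ref{assemble} to the spaces $(Q_N,d_N)$ and the maps $\iota_N$. This is allowed because $d_N\geq d_H$. We obtain a proper space $X$ and a bornologous map $f:X\to Y$. Since $\rho_-\to\infty$, the preimage under $\iota_N$ of a set of diameter at most $R$ has $d_H$-diameter bounded in terms of $R$ alone. By Lemma~\ref{cube pieces}(1) and Lemma~\ref{assemble}(2), $\asdim f\leq1$.

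Suppose that $(f,g)$ is coarsely light for a bornologous map $g$ to a finitistic space. Apply Lemma~\ref{cover from light} with $r=3$ and $R=\rho_+(2)+1$ to obtain $p$ and $D$. Lemma~\ref{cube pieces}(2), with $\sqrt L-2>D$, gives a contradiction. Taking $g$ constant shows that $f$ itself is not coarsely light, so $\asdim f=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{banach}]
A finite-dimensional Banach space has finite asymptotic dimension, and so does a finite-dimensional CAT(0) cube complex, by a theorem of N.~Wright \cite{Wri12}. In these cases Theorem~\ref{main positive} applies.

Characteristic vectors embed $Q_N$ in $\ell_2^N$ with distance $\sqrt{d_H}$. By Dvoretzky's theorem \cite{Dvo61}, an infinite-dimensional Banach space contains a $2$-isomorphic copy of every $\ell_2^N$. In a CAT(0) cube complex, the vertices of an $N$-cube form an isometric copy of $Q_N$. So in the infinite-dimensional cases Theorem~\ref{main cubes} applies.
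\end{proof}

\begin{proof}[Proof of Corollary~\ref{groups}]
In both cases the map $f$ is bornologous and equivariant. The preimage of a set of diameter at most $R$ therefore lies in a left translate of the preimage $W_R$ of a fixed ball around the identity. So it suffices to know that the base is finitistic and that $\asdim W_R\leq k$ for every $R$.

In (1), the group $G/N$ has bounded geometry and $W_R$ lies in a bounded neighborhood of $N$. In (2), D.~Osin \cite{Osi05} proved that $\widehat G$ has finite asymptotic dimension, and that each ball of the relative metric has asymptotic dimension at most $k$ in the word metric. Now apply Theorem~\ref{main positive}.
\end{proof}

\section{Proofs of Lemmas~\ref{one scale}, \ref{girth pieces} and~\ref{cube pieces}}

The three proofs are independent of each other. The first combines functions defined over bounded parts of the base, and the other two construct the finite pieces.

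\subsection{Functions at a single scale}

We begin with a single fiber. The important point is that \emph{every} coordinate vanishes somewhere on a long chain.

\begin{lemma}\label{fiber function}
Suppose that a metric space $W$ is a union of $(3t,E)$-small sets $U_0,\dots,U_k$. Then there are $(1/t)$-Lipschitz functions $h_1,\dots,h_k:W\to[0,1]$ such that, on every $t$-chain $C$ with $\diam C>E+2t$,
\begin{enumerate}[(1)]
\item each $h_j$ takes the value $0$;
\item some $h_j$ takes the value $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_j(x)=\max(0,1-d(x,U_j)/t)$, with $h_j=0$ if $U_j$ is empty. If $h_j>0$ on $C$, then moving each term by less than $t$ gives a $3t$-chain in $U_j$, so $\diam C\leq E+2t$. If no $h_j$ takes the value $1$ on $C$, then $C$ misses $U_1,\dots,U_k$. It then lies in $U_0$, so $\diam C\leq E$.
\end{proof}

We will take the maximum of such functions over a finite cover of the base, using a different scale for each member of the cover.

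\begin{proof}[Proof of Lemma~\ref{one scale}]
\emph{Step 1: the base.} Choose $S\geq R$ so large that $d(x,x')\leq r$ implies $d(f(x),f(x'))\leq\varepsilon S$. Since $Y$ is finitistic, it is a union of nonempty $(7S,F)$-small sets $Y_1,\dots,Y_p$, for some $F$ and $p$. For $1\leq c\leq p$, put
$$
Y_c^+=\{y\in Y:d(y,Y_c)<3S\},\qquad\varphi_c(y)=\min\bigl(1,\max(0,2-d(y,Y_c)/S)\bigr).
$$
The function $\varphi_c$ is $(1/S)$-Lipschitz. It equals $1$ when $d(y,Y_c)\leq S$, and $0$ when $d(y,Y_c)\geq2S$. Moving each term of an $S$-chain in $Y_c^+$ by less than $3S$ gives a $7S$-chain in $Y_c$. Hence the $S$-components of $Y_c^+$ have diameter at most $F+6S$. We also note:
\begin{quote}
$(*)$\quad If $A\subset Y$ has diameter at most $S$, then either $\varphi_c=0$ on $A$, or $A$ lies in a single $S$-component of $Y_c^+$.
\end{quote}

\emph{Step 2: the scales.} Put $\ell_0=0$. For $c=1,\dots,p$ in turn, set
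$$t_c=2(\ell_{c-1}+r)/\varepsilon.$$
Use $\asdim f\leq k$ to choose $E_c\geq0$ such that the preimage of every set of diameter at most $F+6S$ is a union of $k+1$ sets which are $(3t_c,E_c)$-small. Then set $\ell_c=E_c+2t_c$. Note that $t_c\geq r$ and $\ell_c>\ell_{c-1}$.

For each $S$-component $B$ of $Y_c^+$, apply Lemma~\ref{fiber function} to $f^{-1}(B)$ with $t=t_c$. Together, the resulting functions define $h_{c,1},\dots,h_{c,k}$ on $f^{-1}(Y_c^+)$, and we extend them by zero to $X$. Define
$$
v_{c,j}(x)=\min\bigl(\varphi_c(f(x)),h_{c,j}(x)\bigr),\qquad u_j=\max_{1\leq c\leq p}v_{c,j},
$$
and put $u=(u_1,\dots,u_k)$ and $D=\ell_p$.

\emph{Step 3: property (1).} Let $d(x,x')\leq r$, and apply $(*)$ to $\{f(x),f(x')\}$. Either $v_{c,j}$ vanishes at both points, or both points lie over the same $S$-component of $Y_c^+$. In the latter case,
$$
|v_{c,j}(x)-v_{c,j}(x')|\leq\max(\varepsilon,r/t_c)=\varepsilon.
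$$
The bound is preserved by taking the maximum over $c$.

\emph{Step 4: property (2).} Let $C$ be an $r$-chain with $\diam f(C)\leq R\leq S$ and $\diam C>\ell_p$. Call $c$ \emph{active} if $\varphi_c$ does not vanish identically on $f(C)$. By $(*)$, for active $c$ the chain $C$ lies over one $S$-component of $Y_c^+$, so Lemma~\ref{fiber function} applies to its subchains.

Choose $c_0$ such that $f(C)$ meets $Y_{c_0}$. Then $\varphi_{c_0}=1$ on $f(C)$. By Lemma~\ref{fiber function}(2), there are $j$ and $z\in C$ with $h_{c_0,j}(z)=1$. Hence $u_j(z)=1$. Fix this $j$.

We construct subchains $C=C_p\supset C_{p-1}\supset\dots\supset C_0$ such that $\diam C_c>\ell_c$ and $v_{c,j}\leq1/2$ on $C_{c-1}$. Suppose that $C_c$ is given, with $c\geq1$. If $c$ is not active, then $v_{c,j}=0$ on $C$, and we take $C_{c-1}=C_c$. If $c$ is active, Lemma~\ref{fiber function}(1) gives a term of $C_c$ at which $h_{c,j}=0$. By Lemma~\ref{subchain}, this term lies in a subchain $C_{c-1}$ of $C_c$ with
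$$\ell_{c-1}<\diam C_{c-1}\leq\ell_{c-1}+r.$$
On this subchain, $v_{c,j}\leq h_{c,j}\leq(\ell_{c-1}+r)/t_c\leq1/2$.

At any term $z'$ of $C_0$, we have $v_{c,j}(z')\leq1/2$ for all $c$. Thus $u_j(z)-u_j(z')\geq1/2$.
\end{proof}

\subsection{Hypergraphs of large girth}

Here we prove Lemma~\ref{girth pieces}. Fix $m$ and $n$, and write $K=\{0,\dots,n\}^m$. Let $\Pi$ be the finite set of self-avoiding paths in $K$ with at least two vertices, and put
$$
\Omega=\{(\pi,q):\pi\in\Pi,\ q\text{ is a vertex of }\pi\}.
$$
By Theorem~\ref{erdos hajnal}, there is a finite $|\Omega|$-uniform hypergraph $(V,\mathcal E)$ such that:
\begin{itemize}
\item its incidence graph $I$ is connected and has no cycle of length at most $4n+4$;
\item every coloring of $V$ with $m^{|K|}$ colors has a monochromatic hyperedge.
\end{itemize}
In particular, two hyperedges share at most one vertex, and every ball of radius $2n+1$ in $I$ induces a tree. Let $Y_{m,n}$ be the set $V$ with the metric $d_Y=\frac12d_I$.

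For each $e\in\mathcal E$, fix a bijection $v_e:\Omega\to e$. For $e\in\mathcal E$ and $\pi=(q_0,\dots,q_a)\in\Pi$, the \emph{segment} $\sigma(e,\pi)$ is the path in $V\times K$ with consecutive vertices
$$
(v_e(\pi,q_0),q_0),\ (v_e(\pi,q_1),q_1),\ \dots,\ (v_e(\pi,q_a),q_a).
$$
Let $\Gamma$ be the graph on $V\times K$ whose edges are the edges of the segments. Let $X_{m,n}$ be the set $V\times K$ with the metric
$$d=\min(d_\Gamma,\lambda),\qquad\lambda=n+1+\diam Y_{m,n}.$$
Let $f$ and $w$ be the projections to $V$ and to $K\subset\R^m$. Each changes by at most $1$ along an edge and has image of diameter at most $\lambda$, so both are $1$-Lipschitz.

Both $f$ and $w$ are injective on each segment. Distinct segments belonging to the same hyperedge are disjoint, and segments belonging to different hyperedges share at most one vertex. Thus each edge of $\Gamma$ lies in exactly one segment. Every walk in $\Gamma$ therefore splits uniquely into \emph{runs}, which are the maximal subwalks whose edges lie in a single segment.

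\begin{lemma}\label{runs}
Let $x_0,\dots,x_\ell$ be a walk in $\Gamma$ without backtracking, with $\ell\geq1$ and $d_Y(f(x_0),f(x_i))\leq n$ for all $i$. Then the number of its runs equals $d_Y(f(x_0),f(x_\ell))$.
\end{lemma}

\begin{proof}
Suppose that there are $a$ runs. Let $e_1,\dots,e_a$ be their hyperedges, and let $y_0,\dots,y_a$ be the images under $f$ of their successive endpoints. Each run is a nontrivial subpath of a segment, so $y_{i-1}\neq y_i$. Consecutive runs lie in distinct segments with a common vertex, so $e_i\neq e_{i+1}$. Hence
$$y_0,e_1,y_1,\dots,e_a,y_a$$
is a walk in $I$ without backtracking. It lies in the ball of radius $2n+1$ around $y_0$, which is a tree. Its length $2a$ therefore equals $d_I(y_0,y_a)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{girth pieces}]
In (1) and (2), put $E=R+2r\leq n$. Since $r<\lambda$, points of $X_{m,n}$ at distance at most $r$ are joined by a path of length at most $r$ in $\Gamma$.

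(1) Let $B^+$ be the closed $r$-neighborhood of $B$, so that $\diam B^+\leq E$. Let $\Gamma_B$ be the subgraph of $\Gamma$ induced on $f^{-1}(B^+)$. A cycle in $\Gamma_B$ would have at least one run and equal endpoints, contrary to Lemma~\ref{runs}. So $\Gamma_B$ is a forest. Every $r$-chain in $f^{-1}(B)$ is an $r$-chain for the path metric of $\Gamma_B$, and this metric dominates $d$. Now apply Lemma~\ref{forest}.

(2) Join consecutive terms of $C$ by paths of length at most $r$. This gives a connected subgraph $\Lambda$ of $\Gamma$ whose images under $f$ and $w$ have diameter at most $E$. Any two distinct terms of $C$ are joined by a self-avoiding path in $\Lambda$. By Lemma~\ref{runs}, this path has at most $E$ runs. The map $w$ sends each run injectively into a subset of $\Z^m$ of diameter at most $E$, so each run has at most $(E+1)^m$ vertices. Hence $\diam C\leq(E+1)^{m+1}$.

(3) Assign to each $x\in X_{m,n}$ the index $\chi(x)\in\{1,\dots,m\}$ of a member of the cover containing it. Color $v\in V$ by the function $\chi(v,\cdot):K\to\{1,\dots,m\}$. This uses at most $m^{|K|}$ colors, so there are a hyperedge $e$ and a function $\kappa$ with $\chi(v,\cdot)=\kappa$ for all $v\in e$. By Theorem~\ref{hex}, $\kappa$ is constant along some $\pi\in\Pi$ which joins two opposite faces of $K$.

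The segment $\sigma(e,\pi)$ is then a $1$-chain in one member of the cover. Its image under $f$ lies in $e$, and so has diameter at most $1$. Its image under the $1$-Lipschitz map $w$ has diameter $n$.
\end{proof}

\subsection{Twisted Hamming cubes}

It remains to prove Lemma~\ref{cube pieces}. For $A\in Q_N$ and $j\notin A$, put
$$c(A,j)=|\{i\in A:i>j\}|.$$
Let $\Delta_N$ be the graph on $Q_N\times\Z$ with edges
$$
(A,t)\sim(A,t+1),\qquad(A,t)\sim(A\cup\{j\},t+c(A,j))\quad\text{for }j\notin A.
$$
It is modeled on the Cayley graph of the Heisenberg-type group in which generators $e_1,\dots,e_N$ satisfy $e_ie_j=e_je_iz$ for $i>j$, with $z$ central. Every edge of the Hamming cube lifts to $\Delta_N$ at every point over either of its ends. In particular, $\Delta_N$ is connected. Let $d$ be its path metric, and define
$$d_N(A,A')=d((A,0),(A',0)).$$
The projection to $Q_N$ is $1$-Lipschitz, so $d_N\geq d_H$.

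A single edge can change $t$ by a large amount. Nevertheless, the fibers are coarsely equivalent to $\Z$, uniformly in $N$.

\begin{lemma}\label{distortion}
For all $A\in Q_N$ and $t,t'\in\Z$,
$$\sqrt{|t-t'|}\leq d((A,t),(A,t'))\leq|t-t'|.$$
\end{lemma}

\begin{proof}
The upper bound is clear. Consider a path of length $\ell\geq1$ from $(A,t)$ to $(A,t')$. Let $J$ be the set of indices added or removed along it, so that $|J|\leq\ell$. Every vertex $(B,s)$ of the path satisfies $B\setminus J=A\setminus J$. For such a vertex, define
$$
\tau(B,s)=s-\sum_{j\in B\cap J}c(A\setminus J,j).
$$
Along an edge of the first kind, $\tau$ changes by $\pm1$. Along an edge between $B$ and $B\cup\{j\}$, it changes by plus or minus
$$c(B,j)-c(A\setminus J,j)=c(B\cap J,j)\leq\ell.$$
Hence $|t-t'|=|\tau(A,t)-\tau(A,t')|\leq\ell^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cube pieces}]
(1) Let $\mathcal B\subset Q_N$ be nonempty with $d_H$-diameter at most $R$, and fix $A\in\mathcal B$. For each $B\in\mathcal B$, lifting a path from $B$ to $A$ gives an integer $t(B)$ with $d((B,0),(A,t(B)))\leq R$. Put $M=(r+2R)^2$, and split $\mathcal B$ into two sets according to the parity of $\lfloor t(B)/M\rfloor$.

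If $d_N(B,B')\leq r$, then $|t(B)-t(B')|\leq M$ by Lemma~\ref{distortion}. So along an $r$-chain in either set, the value of $\lfloor t(B)/M\rfloor$ is constant. Such a chain has diameter at most $M+2R$.

(2) Take $N$ from Theorem~\ref{ramsey} with $a=L+1$, $b=2L+1$ and $p$ colors. Given a cover of $Q_N$ by $p$ sets, there are integers $i_0<i_1<\dots<i_{2L}$ such that all $(L+1)$-element subsets of $\{i_0,\dots,i_{2L}\}$ lie in the same member of the cover. Put
$$
A=\{i_1,i_3,\dots,i_{2L-1}\},\qquad A_s=A\cup\{i_{2(L-s)}\}\quad(0\leq s\leq L).
$$
The sets $A_0,\dots,A_L$ lie in one member of the cover, and their mutual Hamming distances are at most $2$. Since $c(A,i_{2(L-s)})=s$, the vertex $(A_s,0)$ is adjacent to $(A,-s)$. Therefore $d_N(A_s,A_{s+1})\leq3$, while Lemma~\ref{distortion} gives
\[
d_N(A_0,A_L)\geq d((A,0),(A,-L))-2\geq\sqrt L-2.\qedhere
\]
\end{proof}

\end{document}
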